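\documentclass[11pt]{article}

\usepackage[left=1.4in,top=1.0in,right=1.4in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{\textsf{Catching a robber in a CAT(0) cube complex:\\
the cop number of median and quasi-median graphs.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a graph $G$, how many cops are needed to catch a robber who moves along its edges as fast as they do? We answer this question for median graphs, the 1-skeleta of CAT(0) cube complexes. A finite median graph of dimension $d$ requires exactly $\lceil (d+1)/2\rceil$ cops. Maamoun and Meyniel proved this formula for products of trees in 1987. We show that these cops can win in $O(r\log r)$ rounds, where $r$ is the radius, which is optimal for hypercubes.

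More generally, we find the cop number of every quasi-median graph that finitely many cops can police, and of every daisy cube. This includes the Fibonacci and Lucas cubes. Our strategies regard the vertices as order ideals of a poset, and they need no embedding in a product of trees.
\end{abstract}

\section{\textsf{Introduction}}

Many graphs whose vertices are combinatorial objects, and whose edges are small changes to those objects, turn out to be \emph{median graphs}. Trees, grids, the Hasse diagrams of distributive lattices, and various graphs of perfect matchings \cite{WK} are examples. Median graphs are also the 1-skeleta of CAT(0) cube complexes \cite{Ch}, and their geometry makes it easy to travel to a fixed target. In this paper the target tries to get away.

The standard model is the game of \emph{Cops and Robber} \cite{AF,NW,Qu}. A team of cops and a robber take turns moving along the edges of a graph $G$, and the \emph{cop number} $c(G)$ is the size of the smallest team that can force a capture. Computing it is EXPTIME-complete \cite{Ki}, and there are few large classes of graphs where it is unbounded and known exactly. The classical one is due to Maamoun and Meyniel \cite{MM}: a product of $d$ nontrivial finite trees has cop number $\lceil (d+1)/2\rceil$. Neufeld and Nowakowski \cite{NN} treated other products, including products of complete graphs. Mehrabian \cite{Me} and Bonato, Gordinowicz, Kinnersley, and Pra{\l}at \cite{BGKP} studied how long the game lasts on a product of trees.

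A finite median graph is a retract of a product of trees \cite{Ba}, and passing to a retract does not increase the cop number \cite{BI}. This gives an upper bound in terms of the number of trees. However, that number is unbounded even among median graphs of dimension two \cite{BV}; see also \cite{CH,DP}. More recently, Crawford and Ir\v{s}i\v{c} Chenoweth \cite{CI} studied the game on isometric subgraphs of hypercubes. They gave lower and upper bounds for the Fibonacci cubes, a well-known family of median graphs, but these bounds do not match. We know of no earlier bound for median graphs that depends only on the dimension.

Here we solve the problem for all median graphs. The \emph{dimension} of a median graph is the dimension of its largest cube.

\begin{theorem}\label{th:median}
A finite median graph of dimension $d$ has cop number $\lceil (d+1)/2\rceil$. If its radius is $r\geq 2$, then these cops can catch the robber in $O(r\log r)$ rounds, where the implied constant is absolute.
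\end{theorem}

Thus a median graph is no harder to police than its largest cube. The same principle holds for \emph{quasi-median graphs}, where the role of cubes is played by \emph{prisms}: induced subgraphs which are finite Cartesian products of complete graphs, each having at least two vertices. The \emph{dimension} of a prism is its number of factors. Its \emph{weight} is obtained by counting $1$ for each factor $K_2$ and $2$ for each larger factor.

\begin{theorem}\label{th:quasi}
Let $G$ be a quasi-median graph, finite or infinite. If $G$ contains a geodesic ray or prisms of unbounded dimension, then the robber escapes from any finite number of cops. Otherwise
\[
c(G)=\left\lceil \frac{\max(d+1,\,w)}{2}\right\rceil,
\]
where $d$ is the largest dimension and $w$ is the largest weight of a prism of $G$.
\end{theorem}

The idea that one cop can take care of two directions goes back to \cite{MM}, where each cop is assigned two factors of the product for the whole game. A general median graph has no factors to hand out. Instead, we choose a root and identify each vertex with an order ideal of a poset, as in \cite{AOS,BC}. The cops guard maximal elements of the robber's ideal, and the main task is to reassign them, as he moves, in a way that forces progress.

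The paper proceeds as follows. Section \ref{sec:prelim} describes the game and the graphs, and restates Theorem \ref{th:quasi} in terms of order ideals. Section \ref{sec:examples} works out the answer for three families. Sections \ref{sec:lower} and \ref{sec:upper} prove the lower and upper bounds, respectively. Section \ref{sec:fails} shows that the formula fails for general isometric subgraphs of hypercubes. Finally, Section \ref{sec:fast} gives the faster strategy needed for Theorem \ref{th:median}.

\section{\textsf{Preliminaries}}\label{sec:prelim}

\subsection{\textsf{The game}}

Let $G$ be a connected graph. First $k$ cops choose vertices of $G$, not necessarily distinct, and then the robber chooses a vertex. In each \emph{round}, every cop moves to a neighboring vertex or stays where she is, and then the robber does the same. All positions are visible to everyone. The cops win if one of them ever occupies the robber's vertex. The \emph{cop number} $c(G)$ is the least $k$ for which they have a winning strategy.

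A \emph{geodesic ray} is a path $v_0,v_1,\ldots$ such that $v_n$ is at distance $n$ from $v_0$ for all $n$.

\subsection{\textsf{Median and quasi-median graphs}}

\begin{definition}
A connected graph is \emph{quasi-median} if it has no induced $K_{2,3}$, no induced $K_4$ minus an edge, and satisfies the following for every vertex $u$.
\begin{itemize}
\item[a.] Two adjacent vertices at distance $n$ from $u$ have a common neighbor at distance $n-1$ from $u$.
\item[b.] If two vertices at distance $n$ from $u$ have a common neighbor at distance $n+1$ from $u$, then they have one at distance $n-1$ from $u$.
\end{itemize}
The \emph{median graphs} are the quasi-median graphs with no triangles.
\end{definition}

Consider the equivalence relation on edges generated by lying in a common triangle and by being opposite in an induced 4-cycle. Its classes are the \emph{hyperplanes}. The \emph{sectors} of a hyperplane $H$ are the connected components left after deleting the edges of $H$. The \emph{carrier} of $H$ is the set of endpoints of those edges. We only need the following standard facts; see \cite{BMW} and \cite[Section 2]{Ge}.

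\begin{theorem}\label{th:facts}
Let $G$ be a quasi-median graph and let $H$ be a hyperplane.
\begin{itemize}
\item[a.] The distance between two vertices is the number of hyperplanes for which they lie in different sectors.
\item[b.] A vertex in the carrier of $H$ has a neighbor in each sector of $H$ other than its own.
\item[c.] A vertex outside the carrier of $H$ lies in a sector, of some other hyperplane, which is disjoint from that carrier.
\end{itemize}
\end{theorem}

\subsection{\textsf{Ideal systems}}

A subset $I$ of a poset is an \emph{order ideal} if it contains everything below each of its elements. We write $I+x$ and $I-x$ for the result of adding or removing one element.

\begin{definition}\label{def:system}
An \emph{ideal system} consists of a poset $P$, a partition of $P$ into \emph{classes}, and a nonempty family $\F$ of finite order ideals, called \emph{states}, whose union is $P$. Two different elements of one class are \emph{siblings}. We require that:
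\begin{enumerate}
\item No state contains two siblings.
\item If $x$ is a maximal element of a state $I$, then $I-x$ is a state.
\item If $x$ is a maximal element of a state $I$ and $y$ is a sibling of $x$, then $I-x+y$ is a state.
\end{enumerate}
The graph $G(\F)$ has the states as vertices. Two states are adjacent if they differ in exactly one class.
\end{definition}

A step in $G(\F)$ therefore \emph{adds} an element, \emph{removes} an element, or \emph{swaps} an element for a sibling. The elements involved are maximal in the states that contain them.

Two consequences of the definition will be used throughout. By condition 2, every order ideal contained in a state is a state. Also, \emph{siblings have the same strict predecessors}: applying condition 3 to the ideal generated by $x$ shows that everything strictly below its sibling $y$ is strictly below $x$, and the converse is symmetric.

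\begin{definition}
An element is \emph{thick} if it has a sibling, and \emph{thin} otherwise. A set of $a$ thick and $t$ thin elements has \emph{weight} $2a+t$. Let $d(\F)$ be the supremum of the sizes, and $w(\F)$ the supremum of the weights, of the antichains contained in a state.
\end{definition}

Each such antichain is the set of maximal elements of a state, namely the ideal it generates.

\begin{example}\label{ex:pip}
Take a finite poset in which some pairs of elements with no common upper bound are declared \emph{inconsistent}. Let all classes be singletons, and let $\F$ consist of the order ideals with no inconsistent pair. The graphs $G(\F)$ that arise are exactly the finite median graphs \cite{AOS,BC}.
\end{example}

The next proposition extends one direction of this correspondence.

\begin{proposition}\label{prop:model}
Let $G$ be a quasi-median graph and let $o$ be any vertex. There is an ideal system $\F$ and an isomorphism $v\mapsto I(v)$ from $G$ to $G(\F)$ such that $|I(v)|$ is the distance from $o$ to $v$. The suprema of the dimensions and weights of the prisms of $G$ are $d(\F)$ and $w(\F)$. If $G$ is median, then every element is thin.
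\end{proposition}

\begin{proof}
Let $P$ be the set of sectors not containing $o$, ordered by reverse inclusion. Put the sectors of each hyperplane in one class. Let $I(v)$ be the set of elements of $P$ containing $v$. This is an order ideal with no two siblings. By Theorem \ref{th:facts}a, the distance from $u$ to $v$ is the number of classes in which $I(u)$ and $I(v)$ differ. This gives the isomorphism and the formula for $|I(v)|$.

Let $x$ be maximal in $I(v)$, and let $H$ be its hyperplane. Suppose $v$ is outside the carrier of $H$, and let $y$ be the sector given by Theorem \ref{th:facts}c. It is connected and misses the carrier, so it is a proper subset of $x$. Then $y\in I(v)$ and $y>x$, a contradiction. Hence $v$ is in the carrier, and Theorem \ref{th:facts}b gives conditions 2 and 3.

Given a state, we may remove or swap its maximal elements independently. This produces a prism with a factor $K_2$ for each thin maximal element and a larger factor for each thick one. In particular, a thick element gives a triangle. Conversely, consider a prism in $G(\F)$. The edges of a triangle change the same class, and so do opposite edges of an induced 4-cycle. Thus each factor changes a single class. Different factors change different classes, because the prism is induced. Choose a vertex $I$ of the prism that meets all these classes. Its elements in them can be removed or swapped, so they are maximal in $I$. Those belonging to factors larger than $K_2$ are thick.
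\end{proof}

In view of Proposition \ref{prop:model}, Theorem \ref{th:quasi} and the first sentence of Theorem \ref{th:median} are special cases of the following result.

\begin{theorem}\label{th:main}
Let $\F$ be an ideal system, and write $d=d(\F)$ and $w=w(\F)$. If $d$ is infinite or $G(\F)$ has a geodesic ray, then no finite number of cops can win. Otherwise $c(G(\F))=\lceil \max(d+1,w)/2\rceil$.
\end{theorem}

\section{\textsf{Three families of graphs}}\label{sec:examples}

Before proving Theorem \ref{th:main}, let us see what it says in some familiar cases.

\subsection{\textsf{Daisy cubes}}

A \emph{daisy cube} \cite{KM} is the subgraph of a hypercube induced by a family of sets that is closed under taking subsets. It need not be a median graph. Two examples are the \emph{Fibonacci cube} $\Gamma_n$ and the \emph{Lucas cube} $\Lambda_n$, whose vertices are the independent sets of the path and the cycle on $n$ vertices, respectively.

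\begin{corollary}
A daisy cube whose largest set has $d$ elements has cop number $\lfloor d/2\rfloor+1$. In particular, for $n\geq 3$,
\[
c(\Gamma_n)=\left\lfloor\frac{n+1}{4}\right\rfloor+1
\qquad\textrm{and}\qquad
c(\Lambda_n)=\left\lfloor\frac{n}{4}\right\rfloor+1.
\]
\end{corollary}

\begin{proof}
The family is an ideal system on an antichain of thin elements. We have $d=\lceil n/2\rceil$ for $\Gamma_n$ and $d=\lfloor n/2\rfloor$ for $\Lambda_n$.
\end{proof}

\subsection{\textsf{Distributive lattices}}

\begin{corollary}
If the poset of join-irreducibles of a finite distributive lattice has width $d$, then the Hasse diagram of the lattice has cop number $\lfloor d/2\rfloor+1$.
\end{corollary}

\begin{proof}
By Birkhoff's theorem, the Hasse diagram is $G(\F)$, where $\F$ consists of all order ideals of that poset and all elements are thin.
\end{proof}

For instance, $\lfloor \min(m,n)/2\rfloor+1$ cops are needed on the Young diagrams inside an $m\times n$ rectangle, when a move adds or removes one box.

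\subsection{\textsf{Products of trees and complete graphs}}

A product of $t$ nontrivial finite trees and $a$ complete graphs with at least three vertices is quasi-median, with $d=a+t$ and $w=2a+t$. Its cop number is $\lceil (t+1)/2\rceil$ if $a=0$, and $a+\lceil t/2\rceil$ otherwise. For $a=0$ and for $t=0$ we recover the formulas of \cite{MM} and \cite{NN}.

\section{\textsf{The robber escapes from a smaller team}}\label{sec:lower}

The lower bound combines the retraction argument of \cite{BI} with the usual count for the hypercube.

\begin{proposition}\label{prop:lower}
The robber escapes from $k$ cops on $G(\F)$ if $2k<\max(d(\F)+1,w(\F))$, or if $G(\F)$ has a geodesic ray.
\end{proposition}

\begin{proof}
If there is a geodesic ray $v_0,v_1,\ldots$, the robber starts on it, at least two steps farther from $v_0$ than every cop, and runs along it.

Otherwise, consider a state $I$ whose set of maximal elements is $A$. Give each $x\in A$ a \emph{menu} of options, consisting of $x$, ``nothing'', and possibly one sibling of $x$. Replacing each $x$ by an option from its menu gives a prism $\Pi$. The \emph{shadow} of a state $C$ is the vertex of $\Pi$ which selects, from each menu, the option that belongs to $C$, or ``nothing'' if there is none. Adjacent states have equal or adjacent shadows, and each vertex of $\Pi$ is its own shadow. So it suffices to escape from the $k$ shadows inside $\Pi$.

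Call a vertex of $\Pi$ \emph{safe} if it is not equal or adjacent to a shadow. We claim that, for a suitable $\Pi$, every vertex $v$ not occupied by a shadow is equal or adjacent to a safe vertex.

If $2k<d(\F)+1$, take $|A|\geq 2k$ and let all menus have two options. Each shadow spoils at most two of the $|A|+1$ vertices equal or adjacent to $v$, so one of them is safe. If $2k<w(\F)$, take $A$ of weight greater than $2k$, and give three options to each thick element. Then $v$ has more than $2k$ neighbors, and each shadow spoils at most two of them. This proves the claim.

In both cases $\Pi$ has more than $k$ vertices, so the claim gives the robber a safe starting point. After the cops move, his vertex is still not occupied by a shadow, so he can reach a safe vertex again. He repeats this forever.
\end{proof}

\section{\textsf{A team of $\lceil \max(d+1,w)/2\rceil$ cops wins}}\label{sec:upper}

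In this section $d=d(\F)$ is finite, $G(\F)$ has no geodesic ray, and there are $k=\lceil \max(d+1,w)/2\rceil$ cops. The robber's current state is always called $I$.

\subsection{\textsf{Trailing the robber}}

\begin{definition}
A state $C$ \emph{trails} $I$ if every class that meets $C$ also meets $I$. In that case, the elements of $I\setminus C$ are \emph{missing} from $C$, and their number is the \emph{gap} of $C$.
\end{definition}

The gap is the number of classes in which $C$ and $I$ differ. A cop with gap $1$ is therefore adjacent to the robber.

\begin{lemma}\label{lemma:trail}
Suppose $C$ trails $I$.
\begin{itemize}
\item[a.] Every non-maximal element of $C$ is a non-maximal element of $I$.
\item[b.] Let $m$ be a minimal missing element. Let $C'$ be obtained from $C$ by adding $m$ and deleting its sibling, if $C$ contains one. Then $C'$ is a state adjacent to $C$, it trails $I$, and $I\setminus C'=(I\setminus C)-m$.
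\end{itemize}
\end{lemma}

\begin{proof}
a. Suppose $p<q$ in $C$. Then $I$ contains $q$ or a sibling of $q$, and $p$ is strictly below that element.

b. We only need to check that $C'$ is a state. By part a and the minimality of $m$, every strict predecessor of an element of $C'$ lies in $C\cap I$. Let $J$ be the set of elements of $I$ whose classes meet $C'$. It contains $C\cap I$, and all strict predecessors of its elements lie in $C\cap I$. So $J$ is an order ideal contained in $I$, and hence a state. We obtain $C'$ from $J$ by replacing some elements outside $C\cap I$ by siblings. Each of them is maximal when it is replaced, so $C'$ is a state.
\end{proof}

If $f$ is missing from a cop's state, we say that she \emph{advances toward $f$} when she chooses a minimal missing element $m\leq f$ and makes the move of Lemma \ref{lemma:trail}b. Her gap drops by one. If $x\neq f$ is a maximal element of $I$, then $m\neq x$, so this move does not affect the class of $x$.

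\subsection{\textsf{The strategy}}

The cops keep a list $x_1,\ldots,x_s$ of distinct maximal elements of $I$, called the \emph{stack}. Each entry has a cop as its \emph{guard}. A cop who guards nothing is \emph{idle}. The following conditions will hold whenever it is the robber's turn:
\begin{itemize}
\item[(i)] The state of every cop trails $I$.
\item[(ii)] The state of a guard does not meet the classes of the entries she guards.
\item[(iii)] The first and second thin entries share a guard, as do the third and fourth, and so on. No other entries share a guard.
\end{itemize}
A stack with $a$ thick and $t$ thin entries uses
\begin{equation}\label{eq:count}
a+\lceil t/2\rceil=\lceil (2a+t)/2\rceil\leq\lceil w/2\rceil\leq k
\end{equation}
cops.

The cops start at the empty state, with an empty stack. They capture the robber whenever one of them can. Otherwise they stay put in the first round, and afterwards they answer his moves as follows.

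\medskip
\noindent\textbf{Rule 1: The robber adds $y$.} Let $j$ be the least index with $x_j<y$, or let $j=s+1$ if there is none. Replace the stack by
\[
x_1,\ldots,x_{j-1},y.
\]
These elements are maximal in the new state. The first $j-1$ keep their guards. If $y$ is thin and is preceded by an odd number of thin entries, it shares the guard of the last of them. Otherwise it gets an idle cop, who exists by (\ref{eq:count}).

Now each cop who has a missing element that she does not guard advances toward one. Her gap is then what it was before the robber moved. Any other cop stays put; her gap is at most $2$, since she guards all her missing elements.

\medskip
\noindent\textbf{Rule 2: The robber removes $x$.} Each cop whose state has an element in the class of $x$ removes it, which is possible by Lemma \ref{lemma:trail}a. The others stay put. No gap increases.

If $x$ was on the stack, then by (ii) the robber's move reduced the gap of its guard by one. If that gap was at most $2$, she captures him. Otherwise the cops empty the stack.

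\medskip
\noindent\textbf{Rule 3: The robber stays put.} Since $s\leq d<2k$, some cop guards at most one entry. If her gap is $1$, she captures him. Otherwise she advances toward a missing element that she does not guard. The others stay put.

\medskip
For the last rule, call a maximal sequence of consecutive turns in which the robber only swaps or stays put a \emph{run}. During a run, the classes of the maximal elements of $I$ do not change. When a class is swapped for the first time in a run, we give it a \emph{watcher} for the rest of that run. If the class has an entry on the stack, its watcher is the guard of that entry. Otherwise it is an idle cop who is not yet a watcher. Swapped elements are thick, so such a cop exists: apply (\ref{eq:count}) to the stack together with the elements of $I$ in the watched classes. Notice that a watcher has no duties outside the class she watches.

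\medskip
\noindent\textbf{Rule 4: The robber swaps $x$ for $y$.} If $x$ is on the stack, then $y$ takes its place and its guard. If the watcher of this class has no missing element other than $y$, the robber is captured. Otherwise she advances toward such an element. Every other cop whose state contains $x$ swaps it for $y$, which is possible by Lemma \ref{lemma:trail}a. The rest stay put.

No gap increases. If the watcher's state did not contain $x$, then her gap decreases. If it did contain $x$, then it still does, so it does not contain $y$.

\medskip
All four rules preserve (i), (ii), and (iii). For (ii), recall that a cop never advances toward an entry that she guards.

\begin{proposition}\label{prop:upper}
The cops win by following Rules 1--4.
\end{proposition}

\begin{proof}
Suppose the game goes on forever. Let $g_1,\ldots,g_k$ be the gaps at the robber's turn. No rule increases the nonnegative integer $\sum_i\max(g_i-2,0)$, and it decreases whenever the robber removes an entry of the stack. So from some time on he never does that.

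Next we claim that Rule 1 is used finitely often. Otherwise, since the stack has at most $d$ entries, there is a least index $j$ which this rule selects infinitely often. From some time on, position $j$ of the stack is always occupied. Its entry changes only to a sibling, by Rule 4, or to a larger element, by Rule 1. Let $p_1,p_2,\ldots$ be the entries in this position just before the successive changes of the second kind. Since siblings have the same strict predecessors, $p_1<p_2<\cdots$. The ideals generated by these elements form an increasing sequence of states. Adding their elements one at a time gives a geodesic ray starting at $\emptyset$, a contradiction.

Once the additions stop, only finitely many removals are possible. So the game ends in an infinite run. During this run $\sum_i g_i$ never increases, so it is eventually constant. After that the robber never stays put, by Rule 3, and therefore he swaps some class infinitely often. Consider two consecutive swaps in this class, from $x$ to $y$ and from $y$ to $z$. The watcher's gap does not decrease at the first one, so afterwards her state does not contain $y$. She does not change this class before the second one. Then her gap decreases at the second swap, a contradiction.
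\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Combine Propositions \ref{prop:lower} and \ref{prop:upper}.
\end{proof}

\section{\textsf{A partial cube where the formula fails}}\label{sec:fails}

Median graphs and daisy cubes are \emph{partial cubes}, that is, isometric subgraphs of hypercubes. In this larger class the cubes do not control the cop number. Consider the subsets of size $n$ and $n+1$ of a set of size $2n+1$, where $n\geq 1$. They induce an $(n+1)$-regular partial cube of girth $6$, so its largest cube is an edge. Aigner and Fromme \cite{AF} proved that a graph of girth at least $5$ has cop number at least its minimum degree. This graph therefore needs at least $n+1$ cops.

\section{\textsf{Catching the robber quickly}}\label{sec:fast}

Rule 1 may discard most of the stack, and Proposition \ref{prop:upper} gives no useful bound on the length of the game. We now describe a faster strategy for systems with no thick elements.

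\begin{theorem}\label{th:fast}
Let $\F$ be an ideal system whose elements are all thin. Suppose that its largest state has $r\geq 1$ elements, and let $d=d(\F)$. Then $k=\lceil (d+1)/2\rceil$ cops can win on $G(\F)$ in $O(r\log 2r)$ rounds.
\end{theorem}

Notice that $k\leq d\leq r$. Here $C$ trails $I$ exactly when $C\subseteq I$, and to advance is to add a minimal element of $I\setminus C$.

\subsection{\textsf{Squads and tokens}}

The cops are divided into \emph{squads}. The members of a squad share a state, contained in $I$, and move together. A \emph{slot} is a pair consisting of a squad and an element missing from its state. Let $T$ be the number of slots; this is the sum of the gaps of the squads.

Some slots hold a \emph{token}, and no slot holds more than one. A token at the element $p$ carries a \emph{load}, which is a nonempty set of elements $x\leq p$. Different tokens have disjoint loads. The purpose of a token is this: before the robber can remove an element of its load, he must destroy its slot.

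The cops start as one squad at $\emptyset$, with no tokens. As before, they capture the robber whenever they can, and otherwise they stay put in the first round. Before each of the robber's turns they apply the following rule, which involves no movement.

\medskip
\noindent\textbf{Splitting.} As long as $T<2d$ and some squad has several members, split every such squad into two whose sizes differ by at most one, and discard all tokens.

\medskip
Each splitting at most doubles $T$, and there are at most $\lceil\log_2k\rceil$ splittings in the game. At the robber's turn, one of the following will hold:
\begin{equation}\label{eq:gaps}
\textrm{all gaps are at least $2$,\quad or\quad there are $k$ squads, with gaps $1,2,\ldots,2$.}
\end{equation}
This is true at his first turn, since he has not been captured. It implies that $T\geq d$ at each of his turns. Indeed, either $T\geq 2d$ by the splitting rule, or there are $k$ squads and $T\geq 2k-1\geq d$.

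\medskip
\noindent\textbf{The robber adds $y$.} Create a token at $y$ with load $\{y\}$, not yet assigned to a squad. Using the value of $T$ before his move, let
\[
B=\frac{r}{T-d+1},
\]
and call a token \emph{light} if its load has at most $B$ elements. As long as two light tokens sit at elements $p\leq q$, \emph{merge} them: delete the one at $p$ and add its load to the one at $q$. The new token is never deleted, because $y$ is maximal and has no other token.

When this stops, the light tokens sit at distinct elements of an antichain of $I$, so there are at most $d$ of them. There are fewer than $r/B=T-d+1$ other tokens. Hence there are at most $T$ tokens in all, including the new one, and one of the $T$ old slots is empty. Choose a squad with an empty old slot, and put the new token in that squad's slot at $y$.

Now every squad has an empty slot: the chosen squad has an old one, and each of the others has its slot at $y$. Each squad advances toward the element $f$ of its empty slot, by adding some $m\leq f$. If it had a token at $m$, it moves that token to $f$. The load is still below the token, since $m\leq f$. No load is lost, and all gaps are what they were before the robber moved.

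\medskip
\noindent\textbf{The robber removes $x$.} The squads whose states contain $x$ remove it. If any other squad had gap at most $2$, it captures him. Otherwise those squads stay put. Each of them loses its slot at $x$, together with the token in it, if any.

\medskip
\noindent\textbf{The robber stays put.} A squad with gap $1$ captures him. Otherwise one squad with the largest gap advances. It loses a slot, together with the token in it, if any. If that largest gap was $2$, then there are $k$ squads, since with fewer we would have had $T<2k\leq 2d$, contrary to the splitting rule.

\medskip
In all three cases (\ref{eq:gaps}) is preserved.

\subsection{\textsf{Counting the rounds}}

Call the periods between splittings \emph{epochs}. An epoch begins with no tokens, and $T$ does not increase during it. It begins with $T\leq 4r$, because $T\leq r$ at the start of the game and $T<4d$ after a splitting. Below we ignore the robber's last turn, which leads to his capture.

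\begin{lemma}\label{lemma:epoch}
Let $L$ be the total size of the loads of the tokens that are lost with their slots during an epoch. Then the robber has at most $7r+2L$ turns in that epoch.
\end{lemma}

\begin{proof}
Call an element of $I$ \emph{loose} if it belongs to no load. The epoch starts with at most $r$ loose elements, and new ones appear only when a token is lost.

Suppose the robber removes $x$. If $x$ belongs to a load, its token sits at an element $p\geq x$ of $I$. Since $x$ is maximal, $p=x$ and the token is lost. Thus every removal uses up an element that was loose or has just become loose, and there are at most $r+L$ removals. Since $0\leq |I|\leq r$, there are at most $2r+L$ additions. Finally, $T$ decreases whenever the robber stays put, so he does that at most $4r$ times.
\end{proof}

\begin{lemma}\label{lemma:loads}
In every epoch $L\leq 4r+2r(1+\ln 4r)$. If the epoch follows a splitting and has fewer than $k$ squads, then $L\leq 12r$.
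\end{lemma}

\begin{proof}
A load is either a singleton or the result of merging two light tokens. Since $B$ does not decrease during an epoch, at each of the robber's turns every load has at most
\[
1+\frac{2r}{T-d+1}
\]
elements. Charge each lost token to the unit by which $T$ drops when its slot disappears.

We have $T\geq d$ even after these drops. With $k$ squads this follows from (\ref{eq:gaps}). With fewer, $T$ was at least $2d$ and each of the fewer than $d$ squads loses at most one slot. So if the drop from $t$ to $t-1$ is charged, then $d<t\leq 4r$, and the lost load has at most $1+2r/(t-d+1)$ elements. Each $t$ is charged at most once, and summing gives the first bound.

In the second case the epoch starts with $T<4d$, and $T\geq 2d$ at each of the robber's turns. Therefore $L\leq 4d(1+2r/d)\leq 12r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fast}]
By Lemmas \ref{lemma:epoch} and \ref{lemma:loads}, the first epoch and the epoch with $k$ squads last $O(r\log 2r)$ rounds each. There are at most $\lceil\log_2 k\rceil$ other epochs, and each lasts at most $31r$ rounds. Since $k\leq r$, the result follows.
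\end{proof}

\begin{proof}[Proof of Theorem \ref{th:median}]
The cop number is given by Theorem \ref{th:main}. Apply Proposition \ref{prop:model} with the root $o$ at a center of $G$. All elements are thin, and the size of the largest state is the radius of $G$. Theorem \ref{th:fast} now gives the bound on the number of rounds.
\end{proof}

\begin{remark}
As a function of $r$, this bound is optimal. The $r$-dimensional hypercube has radius $r$, and $\lceil (r+1)/2\rceil$ cops need $\Omega(r\log r)$ rounds to win on it \cite{BGKP}.
\end{remark}

For a product of $d$ trees, the sharper estimate $O(r\log 2d)$ is proved in \cite{BGKP}. We do not know whether it extends.

\begin{question}
Can $\lceil (d+1)/2\rceil$ cops always win in $O(r\log 2d)$ rounds on a median graph of dimension $d$ and radius $r$?
\end{question}

\subsection{\textsf{Computing the cop number}}

The cost of computing the cop number depends on how the graph is given.

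\begin{corollary}
The cop number of a finite median graph can be computed from its adjacency lists in linear time. If the graph is given by a poset with inconsistent pairs, as in Example \ref{ex:pip}, then deciding whether the robber escapes from $k$ cops is NP-complete.
\end{corollary}

\begin{proof}
The maximal elements of $I(v)$ correspond to the neighbors of $v$ that are closer to the root. So one breadth-first search finds $d$.

The robber escapes from $k$ cops if and only if $d\geq 2k$, that is, if and only if the poset has an antichain of size $2k$ with no inconsistent pair. This condition is in NP. When the poset has no order relations, it asks for an independent set of size $2k$ in the arbitrary graph formed by the inconsistent pairs, which is NP-hard.
\end{proof}

Once $d$ is known, each move of the strategy of Theorem \ref{th:fast} takes time polynomial in the size of the poset, even though the graph may be exponentially larger.

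\end{document}
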